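\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

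\title{Nilpotent Lie algebras over an arbitrary theory of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the two-sorted theory of generic $c$-nilpotent Lie algebras in the strong order hierarchy, with no assumption on the field. For every $n\geq 4$, it is NSOP$_n$ if and only if the field is, and it has the strict order property if and only if the field does. This answers questions of d'Elb\'ee, M\"uller, Ramsey, and Siniora, who obtained NSOP$_4$ over NSOP$_1$ fields. We compute Conant-independence in terms of the field. Using a new composition lemma for the functional order property, we also prove that the theory is NFOP$_{cn}$ if and only if the field is NFOP$_n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By work of Macintyre and Saracino from the 1970s, nilpotent Lie algebras over a fixed infinite field have no model companion. D'Elb\'ee, M\"uller, Ramsey, and Siniora \cite{DMRS2} showed that the obstruction disappears once the scalars have a sort of their own. To an integer $c\geq 2$ and a complete theory $T^\dagger$ of fields, possibly with extra structure, they attach a theory $T^+$ of generic $c$-nilpotent Lie algebras over models of $T^\dagger$. Their main classification result is that $T^+$ is NSOP$_4$ whenever $T^\dagger$ is NSOP$_1$. They ask whether this remains true when the field is only NSOP$_4$, when it has symmetric Conant-independence, and when it is curve-excluding.

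Here we prove that, for every $T^\dagger$ and every $n\geq 4$, \emph{the theory $T^+$ is NSOP$_n$ if and only if $T^\dagger$ is NSOP$_n$}. This gives a positive answer to all three questions. The bound on $n$ is optimal, since for $c\geq 3$ the theory $T^+$ always has SOP$_3$. Every higher level occurs, as Ramsey \cite{Ramsey} has constructed pure fields that are SOP$_n$ and NSOP$_{n+1}$ for each $n\geq 3$. The following table collects our transfer results. In each row, the first two entries are equivalent.

\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
$T^+$ is & $T^\dagger$ is & Range & Theorem\\
\hline
NSOP$_n$ & NSOP$_n$ & $n\geq 4$; all $n\geq 1$ if $c=2$ & \ref{thm:main}\\
\hline
NSOP & NSOP & & \ref{thm:sop}\\
\hline
NFOP$_{cn}$ & NFOP$_n$ & $n\geq 1$ & \ref{thm:arity}\\
\hline
$cn$-dependent & $n$-dependent & $n\geq 1$ & \ref{thm:arity}\\
\hline
\end{tabular}
\end{center}

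The algebraic input is the free amalgam of Lie algebras with a Lazard series. It was constructed in \cite{DMRS1}, following Baudisch and Maier, and was recently given a normal form in \cite{DMRS3} by means of Shirshov's amalgamated free product. We use an associative variant of the latter idea, and we claim no novelty for the existence of the amalgam. Closing up a cycle by gluing two paths along a free amalgam is likewise familiar from Patel \cite{Patel} and Conant \cite{Conant}. What is new is the order of the steps. In \cite{DMRS2}, the field and the Lie algebra are amalgamated together, which requires an independence theorem in the field. We first choose the whole cycle in the field and then lift it to the Lie algebra. No independence relation on the field is used.

The same lifting technique identifies Conant-independence in $T^+$, which is the subject of a further question in \cite{DMRS2}. It was conjectured there to consist of independence in the field together with linear independence of the vectors. We show that this needs one correction: the vectors must be linearly independent in each quotient $P_i/P_{i+1}$ of the Lazard series. With that correction, the description holds over every field (Theorem \ref{thm:conant}).

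Finally, we turn to higher arity. For algebraically closed fields, \cite{DMRS2} shows that $T^+$ is $c$-dependent, and NFOP$_2$ when $c=2$. These results rest on the composition lemmas of Chernikov and Hempel \cite{CH} and of Abd Aldaim, Conant, and Terry \cite{ACT}. Chernikov and He \cite{CHe} have since extended the first to $n$-dependent structures, and the last row of the table is an application of their theorem. To our knowledge, the second was available only for binary functions over a stable structure. By adapting the method of \cite{CHe}, we prove it in general: composing a relation definable in an NFOP$_n$ structure with arbitrary $k$-ary functions gives an NFOP$_{kn}$ relation (Theorem \ref{thm:comp}). In particular, for every $c$, the theory $T^+$ is NFOP$_c$ exactly when the field is stable.

\section{Amalgams of Lazard Lie algebras}

We fix $c\geq 2$ for the whole paper. In this section, all algebras are over a fixed field $\F$.

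\subsection{Lazard Lie algebras}

\begin{defn}
A \emph{Lazard Lie algebra} (LLA) is a Lie algebra $L$ with subspaces $L=P_1\supseteq\dots\supseteq P_{c+1}=0$ such that $[P_i,P_j]\subseteq P_{i+j}$, where $P_i=0$ for $i>c$. The \emph{level} of a nonzero vector is the largest $i$ for which it lies in $P_i$. A \emph{homomorphism} is a Lie homomorphism carrying each $P_i$ into $P_i$. An \emph{embedding} is an injective homomorphism that preserves levels.
\end{defn}

Put $\gr_iL=P_i/P_{i+1}$. A subalgebra $A\subseteq L$ carries the induced series, so $\gr_iA$ is a subspace of $\gr_iL$. A family of nonzero vectors is \emph{adapted} if, for each $i$, its members of level $i$ are linearly independent in $\gr_iL$. A nontrivial linear combination of an adapted family is nonzero, and its level is the least level occurring in it. Every adapted family extends to an adapted basis.

Each finite subset of an adapted basis lies in a finite subset that spans a subalgebra. To see this, repeatedly add the basis vectors that occur in brackets of vectors already chosen. Those added at the $t$th step have level greater than $t$, so the process stops.

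\begin{defn}
Subalgebras $A,B\subseteq L$ containing a subalgebra $C$ are \emph{graded independent over $C$} if $\gr_iA\cap\gr_iB=\gr_iC$ for all $i$.
\end{defn}

Equivalently, if $X_C$, $X_C\sqcup X_A$, and $X_C\sqcup X_B$ are adapted bases of $C$, $A$, and $B$, then the family $X_C\sqcup X_A\sqcup X_B$ is adapted.

\subsection{Free amalgams}

\begin{defn}
Let $(A_j)_{j\in J}$ be LLAs with a common subalgebra $C$. Their \emph{free amalgam} $\bigotimes_CA_j$ is an LLA equipped with homomorphisms from the $A_j$ that agree on $C$, and universal with this property. If the $A_j$ are subalgebras of $L$, they are \emph{freely amalgamated over $C$} if the natural map $\bigotimes_CA_j\to L$ is an embedding.
\end{defn}

Part (2) below is a graded form of the weak transitivity property used in \cite{DMRS1,DMRS2}.

\begin{prop}\label{prop:free}
The free amalgam $S=\bigotimes_CA_j$ exists and has the following properties.
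\begin{enumerate}
\item The $A_j$ embed in $S$, generate it, and are pairwise graded independent over $C$.
\item Let $C'\subseteq C$ and $C'\subseteq A'_j\subseteq A_j$ be subalgebras. If each $A'_j$ is graded independent from $C$ over $C'$, then the $A'_j$ are freely amalgamated over $C'$ in $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose adapted bases $X_C$ of $C$ and $X_C\sqcup X_j$ of $A_j$. Well-order $X=X_C\sqcup\bigsqcup_jX_j$ so that $X_C$ is an initial segment. Call two letters \emph{linked} if they lie in a common $X_C\sqcup X_j$. Let $U$ be the associative algebra generated by $X$, subject to the rules
\[
xy\longrightarrow yx+[x,y]\qquad (x>y\text{ linked}).
\]
These rules decrease words in the well-ordering by length and then lexicographically. The only ambiguities are the words $xyz$ with $x>y>z$ and $y$ linked to both $x$ and $z$. If $y\in X_j$, then $x,z\in X_C\sqcup X_j$. If $y\in X_C$, then $z\in X_C$. In both cases the three letters lie in a single $A_j$, so the ambiguity is resolvable by the Poincar\'e--Birkhoff--Witt theorem for $A_j$. By the Diamond Lemma \cite[Theorem 1.2]{Bergman}, the \emph{reduced} words, meaning those to which no rule applies, form a basis of $U$.

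The \emph{weight} of a word is the sum of the levels of its letters. Let $F_w\subseteq U$ be spanned by the words of weight at least $w$. No rule lowers weight, so the reduced words of weight at least $w$ form a basis of $F_w$. Since $F_wF_{w'}\subseteq F_{w+w'}$, the quotient $\hat S=F_1/F_{c+1}$ is an LLA under the commutator, with $P_w=F_w/F_{c+1}$. The family $X$ is adapted in $\hat S$, with the original levels. Hence the subalgebra $S$ generated by $X$ satisfies (1).

For the universal property, consider homomorphisms $A_j\to D$ that agree on $C$. The construction applied to the single algebra $D$ gives its enveloping algebra $U_D$ and an embedding $D\to\hat D$. The homomorphisms induce a map $U\to U_D$ carrying $F_w$ into $F_w$, and thus a homomorphism $\hat S\to\hat D$. It sends $S$ into $D$, as required. Uniqueness holds because the $A_j$ generate $S$.

For (2), choose $X_C$ to contain an adapted basis $X_{C'}$ of $C'$, and let $X_{C'}\sqcup X'_j$ be an adapted basis of $A'_j$. By hypothesis $X_C\sqcup X'_j$ is adapted, so we may choose $X_j\supseteq X'_j$. Run the construction for the $A'_j$ over $C'$ with the induced ordering of the letters, obtaining $U'$ and $\hat S'$. A word in these letters is reduced for $U'$ exactly when it is reduced for $U$, and its weight is the same in both. So $\hat S'\to\hat S$ is an embedding.
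\end{proof}

By (2), a subfamily of a freely amalgamated family is freely amalgamated. Conversely, a sequence $(A_j)_{j<\omega}$ is freely amalgamated over $C$ if each $A_j$ is freely amalgamated over $C$ with the algebra generated by its predecessors. This follows for finite initial segments from the universal property, and then for the whole sequence from (2).

\begin{rem}\label{rem:uniform}
When a Lie monomial in $X$ is expanded in reduced words, the coefficients are integer polynomials in finitely many structure constants of the $A_j$. These polynomials depend only on the ordered set $X$, its partition, and the finite sets of letters that occur in the brackets.
\end{rem}

\subsection{Paths and triangles}

\begin{lem}\label{lem:path}
Let $m\geq 2$ and let $L_0,\dots,L_m$ be LLAs containing $C$. For $i<m$, let $E_i$ be an LLA in which $L_i$ and $L_{i+1}$ are graded independent over $C$. Then there are embeddings of the $E_i$ into one LLA $S$ such that those of $E_{i-1}$ and $E_i$ agree on $L_i$, and $L_0,L_m$ are freely amalgamated over $C$ in $S$.
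\end{lem}

\begin{proof}
Put $S_1=E_0$ and $S_{i+1}=S_i\otimes_{L_i}E_i$. Suppose $L_0$ and $L_i$ are graded independent over $C$ in $S_i$, as is the case for $i=1$. Apply Proposition \ref{prop:free}(2) to $L_0\subseteq S_i$ and $L_{i+1}\subseteq E_i$. It shows that $L_0$ and $L_{i+1}$ are freely amalgamated over $C$ in $S_{i+1}$. By Proposition \ref{prop:free}(1), they are graded independent there. So the induction continues, and $S=S_m$ works.
\end{proof}

\begin{lem}\label{lem:triangle}
Suppose $c=2$. For $i\in\mathbb Z/3$, let $E_i$ be an LLA in which $L_i$ and $L_{i+1}$ are graded independent over $C$. Then there are embeddings of the $E_i$ into one LLA such that those of $E_{i-1}$ and $E_i$ agree on $L_i$.
\end{lem}

\begin{proof}
Choose adapted bases $X_C$ of $C$, $X_C\sqcup X_i$ of $L_i$, and $X_C\sqcup X_i\sqcup X_{i+1}\sqcup Y_i$ of $E_i$. Take the vector space whose basis is the disjoint union of $X_C$, the $X_i$, and the $Y_i$, with the given levels. Define the bracket of two basis vectors as in $E_i$ if both lie in $E_i$, and as $0$ if there is no such $i$. This is consistent because the bases of $E_{i-1}$ and $E_i$ meet in the basis of $L_i$. All brackets lie in $P_2$, which is central, so the Jacobi identity holds.
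\end{proof}

\section{The two-sorted theory and its types}

\subsection{A back-and-forth argument}

Let $T^\dagger$ be a complete theory of fields in a language $\LL^\dagger$ containing the language of rings. We use a sort $K$ with the language $\LL^\dagger$, a sort $V$ with symbols $0,+,-,[\cdot,\cdot],P_1,\dots,P_{c+1}$, and scalar multiplication $K\times V\to V$. The theory $T^+$ says:
\begin{enumerate}
\item $K\models T^\dagger$, and $V$ is an LLA over $K$.
\item If $L\subseteq L'$ are finite-dimensional LLAs over $K$, then every embedding $L\to V$ extends to an embedding $L'\to V$.
\end{enumerate}
To express (2), one fixes the levels of an adapted basis of $L'$ extending one of $L$, and quantifies over the structure constants. Proposition \ref{prop:free} and a chain argument give a model over any $K\models T^\dagger$.

\begin{rem}
This is the theory of \cite{DMRS2}, with the extension axioms there read as keeping track of levels. The language of \cite{DMRS2} also has predicates for linear independence and coordinate functions for $V$, all of which are definable. For quantifier elimination one needs coordinate functions for the quotients $V/P_i$ as well. Indeed, let $v_1,v_2$ be linearly independent commuting vectors of level $1$ with $v_1-\lambda v_2\in P_2$, where $\lambda$ is transcendental. Then $\lambda$ is definable from $v_1,v_2$ but does not lie in the substructure they generate. For this reason we work with definably closed sets and prove the description of types that we need. The argument is the back-and-forth of \cite{DMRS2}.
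\end{rem}

\begin{lem}\label{lem:types}
Let $(K,V)$ and $(K',V')$ be models of $T^+$, and let $\sigma:K\to K'$ be an $\LL^\dagger$-isomorphism. If $g:L\to L'$ is a $\sigma$-semilinear isomorphism of LLAs between subalgebras of $V$ and $V'$, then $\sigma\cup g$ is elementary.
\end{lem}

\begin{proof}
Finitely generated subalgebras are finite-dimensional, so we may assume $L$ is finite-dimensional. With $\sigma$ fixed, the maps $\sigma\cup g$ of this kind are isomorphisms of substructures. Given $v\in V$, use $\sigma$ and $g$ to view the algebra generated by $L$ and $v$ as an LLA over $K'$ extending $L'$. By axiom (2), it embeds in $V'$ over $L'$, so $g$ extends to $v$. The other direction is symmetric, so these maps form a back-and-forth system.
\end{proof}

Any two models have elementary extensions with isomorphic fields, so $T^+$ is complete. We fix a monster model $\M=(\K,\V)$, chosen so that $\K$ is a monster model of $T^\dagger$. We write $\tp^\dagger$ for types in $\K$, and $\Aut(\K)$ for the group of $\LL^\dagger$-automorphisms. From now on, LLAs are over $\K$ unless we say otherwise.

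\begin{lem}\label{lem:embed}
If $L$ is a subalgebra of $\V$ and $L'\supseteq L$ is an LLA of small dimension, then $L'$ embeds in $\V$ over $L$.
\end{lem}

\begin{proof}
Extend an adapted basis $Y$ of $L$ to an adapted basis $X$ of $L'$. The requirements on the images of $X\setminus Y$ form a small set of formulas over $Y$ and the structure constants. Any finitely many of them concern a finite $X_0\subseteq X$ spanning a subalgebra. Then $X_0\cap Y$ also spans a subalgebra, so these formulas are satisfiable by axiom (2).
\end{proof}

\subsection{Extension of scalars}

A set $A\subseteq\M$ is \emph{closed} if it is small and $A=\dcl(A)$. Then its scalars $K(A)$ form a field, and its vectors $V(A)$ form an LLA over $K(A)$. Let $\tilde A$ be the $\K$-span of $V(A)$.

An adapted basis of $V(A)$ over $K(A)$ remains adapted in $\V$. Otherwise, take a minimal set $v_1,\dots,v_r$ of basis vectors of some level $i$ that is dependent in $\gr_i\V$. There are unique scalars $\lambda_j$ with $v_1-\sum_{j>1}\lambda_jv_j\in P_{i+1}$. They lie in $\dcl(A)=A$, a contradiction. Thus $\tilde A=\K\otimes_{K(A)}V(A)$ as an LLA.

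For an $\LL^\dagger$-elementary map $f:K(A)\to\K$, let $A^f$ be the extension of scalars of $V(A)$ along $f$. It has the same adapted basis as $V(A)$, with the structure constants moved by $f$. If $B\subseteq A$ is closed, then $B^f$ is a subalgebra of $A^f$, and $B^f=\tilde B$ when $f$ fixes $K(B)$. A \emph{lift} of $f$ is an elementary map $A\to\M$ extending $f$.

\begin{lem}\label{lem:lift}
Let $A$ be closed.
\begin{enumerate}
\item The lifts of $f$ are exactly the maps $f\cup j|_{V(A)}$, where $j:A^f\to\V$ is an embedding.
\item Tuples of scalars with the same $\LL^\dagger$-type over $K(A)$ have the same type over $A$. Hence every formula over $A$ in scalar variables is equivalent to an $\LL^\dagger$-formula over $K(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A lift preserves levels, adaptedness, and the equations for the brackets, so it induces an embedding of $A^f$. Conversely, extend $f$ to $\sigma\in\Aut(\K)$. The natural map $\tilde A\to A^f$ is a $\sigma$-semilinear isomorphism. Compose it with $j$ and apply Lemma \ref{lem:types}.

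(2) If $\sigma\in\Aut(\K/K(A))$, then $\sigma\otimes\mathrm{id}$ is a semilinear automorphism of $\tilde A$ fixing $V(A)$. Apply Lemma \ref{lem:types} and compactness.
\end{proof}

For a small model $M\prec\M$ and closed sets $A,B\supseteq M$, we write $A\ind^{\gr}_MB$ if $\tilde A$ and $\tilde B$ are graded independent over $\tilde M$.

\begin{lem}\label{lem:invariant}
Let $r(x)$ be a global $M$-invariant type of a finite tuple from $P_i$ that is linearly independent over $\gr_i\tilde M$ in $\gr_i\V$. If $B\supseteq M$ is closed and $v\models r|B$, then $v$ is linearly independent over $\gr_i\tilde B$. Consequently, if $A,B\supseteq M$ are closed and $\tp(A/B)$ is finitely satisfiable in $M$, then $A\ind^{\gr}_MB$.
\end{lem}

\begin{proof}
For a finite-dimensional subspace $W\subseteq\gr_i\V$, let $d(W)$ be the dimension that $r$ assigns to $\Span(x)\cap W$. It suffices to show that $d$ vanishes identically. Choose $W$ with $d(W)$ maximal, and of least dimension subject to this. If $d(W')=d(W)$, then maximality forces $r$ to imply
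\[
\Span(x)\cap W=\Span(x)\cap(W+W')=\Span(x)\cap W'.
\]
So $d(W\cap W')=d(W)$, and hence $W\subseteq W'$. Thus $W$ is unique, and therefore $M$-invariant. Its preimage in $P_i$ is definable, so it is definable over $M$. Since $M$ is a model, $W$ is spanned by images of vectors in $M$. It follows that $d(W)=0$.

For the last statement, extend $\tp(A/B)$ to a global coheir. Extend an adapted basis of $V(M)$ to one of $V(A)$, and apply the first statement to finite tuples of new basis vectors of a common level.
\end{proof}

\section{Neostability}

\subsection{Lifting paths from the field}\label{sub:lifting}

\begin{defn}[\cite{Shelah}]
An \emph{infinite chain} for $\varphi(x,y)$ is a sequence $(a_i)_{i<\omega}$ with $\models\varphi(a_i,a_j)$ for all $i<j$. For $n\geq 3$, a theory has SOP$_n$ if some $\varphi$ has an infinite chain but no \emph{$n$-cycle}, that is, no $(b_i)_{i\in\mathbb Z/n}$ with $\models\varphi(b_i,b_{i+1})$ for all $i$. It has the \emph{strict order property} if some $\varphi$ defines a strict partial order with an infinite chain, and is NSOP otherwise.
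\end{defn}

Allowing parameters in $\varphi$ does not change these notions. Fix a formula $\varphi(x,y)$ of $T^+$, without parameters, that has an infinite chain.

\begin{lem}\label{lem:setup}
There are a small model $M$, an $M$-indiscernible sequence $(N_i)_{i<\omega}$ of enumerated closed sets containing $M$, and an infinite chain $(a_i)$ for $\varphi$, such that $a_i$ occupies a fixed position in $N_i$ and $N_0\ind^{\gr}_MN_1$.
\end{lem}

\begin{proof}
In a Skolemization of $T^+$, take an indiscernible chain $(b_i)_{i<\omega+\omega}$. Let $M$ be the Skolem hull of $(b_i)_{i<\omega}$, let $a_i=b_{\omega+i}$, and let $N_i$ be the Skolem hull of $Ma_i$. In any formula about $N_0$ over $N_1$, we may replace $b_\omega$ by $b_l$ for large $l<\omega$. So $\tp(N_0/N_1)$ is finitely satisfiable in $M$. Embed these structures in $\M$ and apply Lemma \ref{lem:invariant}.
\end{proof}

Put $N=N_0$ and $a=a_0$. Let $\tau_i:N\to N_i$ be the map given by the enumerations, and let $k_i=\tau_i|_{K(N)}$. We identify a map on $N$ or $K(N)$ with the tuple of its values, and set
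\[
p=\tp(\tau_0,\tau_1/M),\qquad q=\tp^\dagger(k_0,k_1/K(M)).
\]
Let $\PP$ be the set of $\LL^\dagger$-elementary maps $K(N)\to\K$ fixing $K(M)$, that is, the set of realizations of $\tp^\dagger(k_0/K(M))$. Lifts of elements of $\PP$ will always be required to fix $M$. Thus the lifts of $f\in\PP$ correspond to the embeddings $N^f\to\V$ over $\tilde M$.

A finite family of lifts $h_j$ of maps $f_j\in\PP$ is \emph{free} if the images of the $N^{f_j}$ are freely amalgamated over $\tilde M$. Free lifts exist by Proposition \ref{prop:free} and Lemma \ref{lem:embed}. Their type over $M$ is determined by $\tp^\dagger((f_j)_j/K(M))$. Indeed, an element of $\Aut(\K/K(M))$ carrying $(f_j)$ to $(f'_j)$ induces a semilinear isomorphism of the two free amalgams, and Lemma \ref{lem:types} applies.

\begin{prop}\label{prop:lifting}
\leavevmode
\begin{enumerate}
\item Let $m\geq 2$ and suppose $(f_i,f_{i+1})\models q$ for $i<m$. Let $(h_0,h_m)$ be any free pair of lifts of $(f_0,f_m)$. Then there are lifts $h_i$ of $f_i$, for $0<i<m$, such that $(h_i,h_{i+1})\models p$ for all $i<m$.
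\item Suppose $c=2$ and $(f_i,f_{i+1})\models q$ for $i\in\mathbb Z/3$. Then there are lifts $h_i$ of $f_i$ such that $(h_i,h_{i+1})\models p$ for all $i\in\mathbb Z/3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D=\dcl(N_0N_1)$. Since $(f_i,f_{i+1})\models q$, the map $f_i\cup f_{i+1}k_1^{-1}$ is $\LL^\dagger$-elementary on $K(N_0)\cup K(N_1)$. Extend it to an $\LL^\dagger$-elementary map $g_i$ on $K(D)$, and put $E_i=D^{g_i}$ and $L_i=N^{f_i}$. Then $E_i$ contains $N_0^{g_i}=L_i$. It also contains $N_1^{g_i}$, which $\tau_1$ identifies with $L_{i+1}$. As $N_0\ind^{\gr}_MN_1$, some adapted basis of $V(D)$ extends adapted bases of $V(N_0)$ and $V(N_1)$ that meet in a basis of $V(M)$. Hence $L_i$ and $L_{i+1}$ are graded independent over $\tilde M$ in $E_i$.

For (1), let $S$ be the algebra constructed in Lemma \ref{lem:path}, which has small dimension. Its subalgebra generated by $L_0$ and $L_m$ is their free amalgam over $\tilde M$, so $h_0$ and $h_m$ define an embedding of this subalgebra into $\V$. Extend it to $S$ by Lemma \ref{lem:embed}, and let $h_i$ be the lift given by its restriction to $L_i$. By Lemma \ref{lem:lift}, its restriction to $E_i$ gives an elementary map $D\to\M$ over $M$. This map sends $(\tau_0,\tau_1)$ to $(h_i,h_{i+1})$, so $(h_i,h_{i+1})\models p$.

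For (2), use Lemma \ref{lem:triangle} instead, embed the resulting algebra in $\V$ over $\tilde M$, and conclude in the same way.
\end{proof}

\subsection{NSOP$_n$}

We need the following fact only to cover the two lowest levels when $c=2$.

\begin{fact}[\cite{Mutchnik2,Chernikov}]\label{fact:collapse}
For a complete theory, the properties NSOP$_1$, NSOP$_2$, and NSOP$_3$ are equivalent.
\end{fact}

\begin{thm}\label{thm:main}
Let $T^\dagger$ be any complete theory of fields, possibly with extra structure.
\begin{enumerate}
\item For every $n\geq 4$, the theory $T^+$ is NSOP$_n$ if and only if $T^\dagger$ is NSOP$_n$.
\item If $c=2$, the same holds for every $n\geq 1$.
\item If $c\geq 3$, then $T^+$ has SOP$_3$.
\end{enumerate}
\end{thm}

\begin{proof}
A witness to SOP$_n$ in $\K$ is also a witness in $\M$. So suppose $T^\dagger$ is NSOP$_n$, where $n\geq 3$. Let $\varphi$ be a formula of $T^+$ with an infinite chain, and use the notation of Subsection \ref{sub:lifting}. The sequence $(k_i)$ is an infinite chain for every formula in $q$, so every such formula has an $n$-cycle. By compactness, there are $(f_i)_{i\in\mathbb Z/n}$ with $(f_i,f_{i+1})\models q$ for all $i$.

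Assume $n\geq 4$, and choose a free pair of lifts $(h_0,h_2)$ of $(f_0,f_2)$. The two paths
\[
f_0,f_1,f_2\qquad\text{and}\qquad f_2,f_3,\dots,f_{n-1},f_0
\]
both have length at least $2$. Applying Proposition \ref{prop:lifting}(1) to each, we obtain lifts with $(h_i,h_{i+1})\models p$ for all $i\in\mathbb Z/n$. Then $(h_i(a))_{i\in\mathbb Z/n}$ is an $n$-cycle for $\varphi$. This proves (1). If $c=2$ and $n=3$, Proposition \ref{prop:lifting}(2) gives the cycle directly, and Fact \ref{fact:collapse} then yields (2).

Part (3) is proved for finite fields in \cite{DMRS1}. We include a witness that works over any field. Let $\psi(xyzu,x'y'z'u')$ be
\[
[x,y']=0\ \wedge\ [y,z']=0\ \wedge\ [z,x']=u\ \wedge\ [u',y]\neq 0.
\]
A $3$-cycle would satisfy $[x_0,y_1]=[y_1,z_2]=0$ and $[[z_2,x_0],y_1]=[u_2,y_1]\neq 0$, contrary to the Jacobi identity.

For a chain, take basis vectors $x_i,y_i,z_i$ of level $1$, vectors $u_i$ and $s_{ij}$ (for $j<i<\omega$) of level $2$, and a vector $t$ of level $3$. Up to antisymmetry, let the nonzero brackets of basis vectors be
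\begin{align*}
[x_i,y_j]&=s_{ij}\quad(j<i), & [z_k,x_i]&=u_k\quad(k<i),\\
[s_{ij},z_k]&=-t\quad(j<k<i), & [u_k,y_j]&=t\quad(j<k).
\end{align*}
A double bracket of basis vectors can be nonzero only on a triple $x_i,y_j,z_k$ with $j<k<i$. There the Jacobi sum is $-t+0+t=0$. So this is an LLA, and it embeds in $\V$. The tuples $x_iy_iz_iu_i$ form an infinite chain for $\psi$.
\end{proof}

\begin{cor}
If $T^\dagger$ has symmetric Conant-independence, or is a theory of curve-excluding fields, then $T^+$ is NSOP$_4$.
\end{cor}

\begin{proof}
Such a $T^\dagger$ is NSOP$_4$, by \cite{Mutchnik1} in the first case and by \cite{JY} in the second.
\end{proof}

\subsection{The strict order property}

A theory can have SOP$_n$ for every $n$ and still be NSOP, so the next result does not follow from Theorem \ref{thm:main}.

\begin{thm}\label{thm:sop}
The theory $T^+$ has the strict order property if and only if $T^\dagger$ does.
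\end{thm}

\begin{proof}
Suppose $\varphi$ defines a strict partial order on $\M$ with an infinite chain, and use the notation of Subsection \ref{sub:lifting}. For $f,f'\in\PP$, put $f\prec f'$ if $\varphi(h(a),h'(a))$ holds for some, equivalently every, free pair of lifts $(h,h')$ of $(f,f')$.

The relation $\prec$ is transitive, because any three elements of $\PP$ have a free triple of lifts, and each pair from this triple is free. It is irreflexive, because if $(h,h')$ is a free pair of lifts of $(f,f)$, then so is $(h',h)$. Proposition \ref{prop:lifting}(1), applied to $k_i,k_{i+1},k_{i+2}$, and the transitivity of $\varphi$ give $k_i\prec k_{i+2}$. So $\prec$ has an infinite chain.

Next we check that being a free pair of lifts is type-definable over $M$. Extend an adapted basis of $V(M)$ to one of $V(N)$. This gives one alphabet $X$ for all the amalgams $N^f\otimes_{\tilde M}N^{f'}$. The pair $(h,h')$ is free exactly when, for all Lie monomials $\mu_1,\dots,\mu_r$ in $X$, all $w\leq c+1$, and all $\lambda\in\K^r$,
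\[
\sum_l\lambda_l\,\mu_l(h,h')\in P_w(\V)\iff\sum_l\lambda_l\mu_l\in P_w\bigl(N^f\otimes_{\tilde M}N^{f'}\bigr).
\]
The right side says that the coefficients of the reduced words of weight less than $w$ vanish. By Remark \ref{rem:uniform}, this is a fixed finite system of polynomial equations in $\lambda$ and finitely many values of $f$ and $f'$. So, for each choice of the $\mu_l$ and $w$, the condition is first-order.

It follows that both $\prec$ and its complement in $\PP^2$ are type-definable over $M$. By compactness and Lemma \ref{lem:lift}(2), the relation $\prec$ agrees on $\PP^2$ with an $\LL^\dagger$-formula over $K(M)$. By compactness again, this formula is transitive and irreflexive on the solution set of some formula in $\tp^\dagger(k_0/K(M))$. Hence $T^\dagger$ has the strict order property. The converse is immediate.
\end{proof}

\subsection{Conant-independence}

\begin{defn}[\cite{Mutchnik1}]
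Let $M$ be a model of any theory. A formula $\varphi(x,b)$ \emph{Conant-divides} over $M$ if $\{\varphi(x,b_i):i<\omega\}$ is inconsistent whenever $(b_i)$ is a Morley sequence over $M$ of a global $M$-invariant extension of $\tp(b/M)$. A formula \emph{Conant-forks} over $M$ if it implies a finite disjunction of formulas that Conant-divide over $M$. We write $A\ind^*_MB$ if no formula in $\tp(A/MB)$ Conant-forks over $M$.
\end{defn}

We allow $b$ to be any small tuple, with $\varphi$ mentioning finitely many of its entries. Enlarging $b$ preserves Conant-dividing. The relation $\ind^*_M$ is unchanged if $A$ and $B$ are replaced by $\dcl(MA)$ and $\dcl(MB)$.

\begin{lem}\label{lem:conant}
Let $A,B\supseteq M$ be closed sets with $A\ind^{\gr}_MB$. Suppose no formula $\theta(z,K(B))$ in $\tp^\dagger(K(A)/K(B))$ Conant-divides over $K(M)$. Then no formula $\varphi(x,B)$ in $\tp(A/B)$ Conant-divides over $M$.
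\end{lem}

\begin{proof}
Suppose $\models\varphi(a,b)$, where $a$ and $b$ are finite tuples from $A$ and $B$. We first pass to a formula about scalars. Extend an adapted basis of $V(M)$ to adapted bases of $V(A)$ and $V(B)$, and extend their union to an adapted basis of $V(\dcl(AB))$. Choose a finite subset $muwd$ spanning a subalgebra that contains the vectors of $a$ and $b$. Here $m$, $mu$, and $mw$ are its intersections with the bases of $V(M)$, $V(A)$, and $V(B)$, so each of them spans a subalgebra.

Let $\alpha$ list the structure constants of $mu$, the scalars in $a$, and the coordinates of the vectors in $a$. Define $\beta$ in the same way from $mw$ and $b$. Then $\alpha$ lies in $K(A)$ and $\beta$ lies in $K(B)$, and $a=t(\alpha,mu)$ and $b=s(\beta,mw)$ for suitable tuples of terms $t,s$. Let $\theta(z,z')$ assert that there are $u',w',d'$ such that:
\begin{itemize}
\item $mu'w'd'$ is an adapted basis of a subalgebra, with the same levels as $muwd$;
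\item $mu'$ and $mw'$ span subalgebras, with the structure constants listed in $z$ and $z'$;
\item $\varphi(t(z,mu'),s(z',mw'))$ holds.
\end{itemize}
By Lemma \ref{lem:lift}(2), we may regard $\theta$ as an $\LL^\dagger$-formula over $K(M)$, and $\theta(\alpha,\beta)$ holds. By hypothesis, $\tp^\dagger(K(B)/K(M))$ has a global $K(M)$-invariant extension $r$ such that $\{\theta(z,f_i(\beta)):i<\omega\}$ is consistent for every Morley sequence $(f_i)$ of $r$ over $K(M)$.

We now lift $r$ to a global type $r^+\supseteq\tp(B/M)$. Given a closed $C\supseteq M$, take $f\models r|K(C)$ and embed $B^f\otimes_{\tilde M}\tilde C$ in $\V$ over $\tilde C$. This gives a lift $h$ of $f$, and we put $r^+|C=\tp(h/C)$. Suppose $\eta:C\to C'$ is an elementary bijection over $M$, and $f',h'$ are chosen in the same way for $C'$. By invariance of $r$, some $\sigma\in\Aut(\K)$ extends $\eta|_{K(C)}$ and satisfies $\sigma f=f'$. Together, $\sigma$ and $\eta$ induce a semilinear isomorphism of the two amalgams, so $hC\equiv_Mh'C'$ by Lemma \ref{lem:types}. The types $r^+|C$ are compatible with shrinking $C$, by Proposition \ref{prop:free}(2). So $r^+$ is well defined and $M$-invariant.

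Let $(h_i)$ be a Morley sequence of $r^+$ over $M$. The maps $f_i=h_i|_{K(B)}$ form a Morley sequence of $r$, and the images of the $B^{f_i}$ are freely amalgamated over $\tilde M$. By Proposition \ref{prop:free}(2), the algebras $\Span(m,h_i(w))$ are freely amalgamated over $\Span(m)$.

Choose $\alpha'$ satisfying every $\theta(z,f_i(\beta))$, with witnesses $u_i,w_i,d_i$, and let $D_i=\Span(m,u_i,w_i,d_i)$. The algebras $\Span(m,u_i)$ have the same structure constants, so we may identify them with one algebra $A^0$ and form $S=\bigotimes_{A^0}D_i$. By Proposition \ref{prop:free}(2), the algebras $\Span(m,w_i)$ are freely amalgamated over $\Span(m)$ in $S$. They have the same structure constants as the algebras $\Span(m,h_i(w))$. So, by Lemma \ref{lem:embed}, there is an embedding $S\to\V$ fixing $m$ and sending each $w_i$ to $h_i(w)$. Let $u^*$ be the common image of the $u_i$. Lemma \ref{lem:types}, applied to each $D_i$ with $\sigma=\mathrm{id}$, shows that $t(\alpha',mu^*)$ satisfies $\varphi(x,h_i(b))$ for every $i$.
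\end{proof}

\begin{thm}\label{thm:conant}
For any $T^\dagger$, any small model $M\prec\M$, and any closed sets $A,B\supseteq M$,
\[
A\ind^*_MB\iff K(A)\ind^*_{K(M)}K(B)\text{ in }T^\dagger\ \text{ and }\ A\ind^{\gr}_MB.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:lift}(2), a global $M$-invariant type of scalars restricts to a $K(M)$-invariant $\LL^\dagger$-type. So an $\LL^\dagger$-formula that Conant-forks over $K(M)$ also Conant-forks over $M$. Hence $A\ind^*_MB$ implies the first condition on the right.

Suppose $A\ind^{\gr}_MB$ fails. Then, for some $i$, there are finite tuples $u$ from $P_i\cap A$ and $v$ from $P_i\cap B$ such that, in $\gr_i\V$, the tuple $v$ is linearly independent over $\gr_i\tilde M$ and $\Span(v)\cap\Span(u)\neq 0$. Let $\chi(x,v)$ say that $x$ lies in $P_i$ and $\Span(v)\cap\Span(x)\neq 0$ in $\gr_i\V$. If $(v_l)$ is an $M$-invariant Morley sequence in $\tp(v/M)$, then the subspaces $\Span(v_l)$ are independent by Lemma \ref{lem:invariant}. The span of $x$ meets at most $|u|$ of them nontrivially. So $\chi(x,v)$ Conant-divides over $M$.

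Conversely, assume both conditions on the right. Suppose a formula in $\tp(A/B)$ implies a disjunction of formulas $\varphi_j(x,B')$ that Conant-divide, where we may take $B'\supseteq B$ closed. By compactness, there is $\sigma\in\Aut(\K/K(B))$ such that no formula in $\tp^\dagger(\sigma K(A)/K(B'))$ Conant-divides over $K(M)$. Let $D=\dcl(AB)$, and embed $D^\sigma\otimes_{\tilde B}\tilde B'$ in $\V$ over $\tilde B'$. By Lemma \ref{lem:lift}, the image $A'$ of $A$ satisfies $A'\equiv_BA$ and $K(A')=\sigma K(A)$. By Proposition \ref{prop:free}(1),
\[
\gr_i\tilde A'\cap\gr_i\tilde B'=\gr_i\tilde A'\cap\gr_i\tilde B=\gr_i\tilde M
\]
for all $i$. Some $\varphi_j(x,B')$ belongs to $\tp(A'/B')$, contradicting Lemma \ref{lem:conant}.
\end{proof}

In particular, symmetry of Conant-independence passes from $T^\dagger$ to $T^+$. When $T^\dagger$ is NSOP$_1$, the condition on the fields is Kim-independence, by Kim's lemma \cite{KR}. In that case the theorem also holds if only finite parameter tuples are allowed. Indeed, the proof of the forward implication is unchanged, and restricting the tuples can only make fewer formulas Conant-fork.

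\begin{rem}
The conjecture in \cite{DMRS2} has ordinary linear independence in place of $\ind^{\gr}$. To see that this is too weak, embed $\tilde M\oplus\K a\oplus\K e$ in $\V$ over $\tilde M$, where $a$ and $e$ are central in this algebra, of levels $1$ and $c$. Put $b=a+e$. By Lemma \ref{lem:types}, every element of $\Aut(\K/K(M))$ extends to an elementary map fixing $Ma$. By free amalgamation, a vector outside $\tilde M+\K a$ has infinitely many conjugates over $Ma$. So the algebraic closure of $Ma$ is $(K(M),V(M)+K(M)a)$, and similarly for $b$. These two sets have field $K(M)$, and their vectors are linearly independent over $V(M)$. But $a-b\in P_2$, so they are not Conant-independent over $M$.
\end{rem}

\subsection{NFOP$_{cn}$}

We begin with a composition lemma for an arbitrary complete theory $T$, working in its monster model.

\begin{defn}[\cite{ACT}]
A formula $\varphi(x_1,\dots,x_d,y)$ has FOP$_d$ if there are tuples $a_f$, for $f:\omega^{d-1}\to\omega$, and $b^t_i$, for $1\leq t\leq d$ and $i<\omega$, such that
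\[
\models\varphi(a_f,b^1_{i_1},\dots,b^d_{i_d})\iff i_d\leq f(i_1,\dots,i_{d-1}).
\]
It has IP$_d$ if, instead, for every $R\subseteq\omega^d$ there is $a_R$ with $\models\varphi(a_R,b^1_{i_1},\dots,b^d_{i_d})$ exactly when $(i_1,\dots,i_d)\in R$. A theory is NFOP$_d$, respectively \emph{$d$-dependent}, if no formula has FOP$_d$, respectively IP$_d$.
\end{defn}

NFOP$_1$ is stability. Moreover, NFOP$_d$ implies $d$-dependence, which implies NFOP$_{d+1}$ \cite{ACT}.

Let $\cS$ be a family of subsets of a finite index set, called \emph{supports}. An \emph{$\cS$-array} on sets $(X_q)_q$ is a family of tuple-valued functions $a_S$ on $\prod_{q\in S}X_q$, for $S\in\cS$. For $\bar x\in\prod_qX_q$, write $a(\bar x)=(a_S(\bar x|_S))_{S\in\cS}$. A formula $\theta$ \emph{codes sets} on $\cS$ if, for all finite sets $X_q$ and all $R\subseteq\prod_qX_q$, some $\cS$-array satisfies
\[
\models\theta(a(\bar x))\iff\bar x\in R.
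\]
When the index set is $Q\sqcup\{0\}$, we say $\theta$ \emph{codes thresholds} on $\cS$ if this holds whenever $X_0\subseteq\Q$ and $R=\{(\bar x,y):y<g(\bar x)\}$ for some function $g:\prod_{q\in Q}X_q\to\Q\setminus X_0$.

Suppose $\cS$ consists of the singletons of $Q\sqcup\{0\}$ and $|Q|=d$. By compactness, coding sets on $\cS$ is equivalent to IP$_d$, and coding thresholds is equivalent to FOP$_d$, with $0$ indexing the last variable. Since an entry with empty support is a constant, we may assume that our formulas have no parameters.

\begin{fact}[{\cite[Proposition 3.5]{CHe}}]\label{fact:CHe}
Let $r\geq 1$. Suppose some formula codes sets on $\cS$, and the index set cannot be covered by $r$ sets each of which is a support or a singleton. Then $T$ has IP$_r$.
\end{fact}

A \emph{configuration} consists of nonempty finite linear orders $X_q$, for $q\in Q\sqcup\{0\}$, together with a linear order $\prec$ on $X_0\sqcup\prod_{q\in Q}X_q$ extending the order of $X_0$. An embedding of configurations is a family of increasing maps on the $X_q$ that preserves $\prec$. The next fact is the Ramsey property of the class called $\mathbf H_{|Q|}$ in \cite{ACT}.

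\begin{fact}[\cite{ACT}]\label{fact:ramsey}
Given configurations $A,B$ and $r\geq 1$, there is a configuration $C$ such that every $r$-colouring of the embeddings $A\to C$ is constant on those factoring through some fixed embedding $B\to C$.
\end{fact}

\begin{lem}\label{lem:indisc}
Suppose $\theta$ codes thresholds on $\cS$. Then one can assign to each configuration $C$ a complete type $p_C$ of $\cS$-arrays on $C$ so that:
\begin{enumerate}
\item realizations of $p_C$ satisfy $\theta(a(\bar x,y))$ exactly when $y\prec\bar x$;
\item the restriction of $p_C$ along any embedding $B\to C$ is $p_B$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness of the product of the type spaces, it suffices to handle finitely many configurations, and finitely many formulas in (2). Embed these configurations in a single configuration $B$. Apply Fact \ref{fact:ramsey} repeatedly, once for each formula, to obtain a configuration $C$. Take an array on $C$ satisfying (1). There is a copy of $B$ in which each of the formulas has a constant truth value along all embeddings of its configuration. The types realized in this copy are as required.
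\end{proof}

The two cases in the next proof are modelled on the compression and removal of supports in \cite{CHe}. The new point is that the order $\prec$ may change between two tuples, and then a coordinate of one of them has to take over the role of the threshold variable.

\begin{thm}\label{thm:comp}
Let $T$ be NFOP$_n$, let $k\geq 2$, and let $|Q|=kn$. Then no formula codes thresholds on a family of subsets of $Q\sqcup\{0\}$ of size at most $k$. In particular, composing a formula of $T$ with arbitrary functions of arity at most $k$ never produces FOP$_{kn}$.
\end{thm}

\begin{proof}
We prove a more general statement about any $T$. Let $Q=I\sqcup J$ be nonempty, with $|J|=ks$. Call $\cS$ \emph{admissible} if each support is a singleton in $I$ or a subset of $J\sqcup\{0\}$ of size at most $k$. We claim that, if some $\theta$ codes thresholds on an admissible $\cS$, then $T$ has FOP$_{|I|+s}$. The theorem is the case $I=\emptyset$.

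Call a support \emph{large} if it is a $k$-element subset of $J$. We use induction on $s$, and then on the number of large supports. If $s=0$, every support has at most one element, and the claim is immediate.

Suppose $s\geq 1$ and there is no large support. Taking $X_0$ to be a point, we see that $\theta$ codes sets on $\{S\setminus\{0\}:S\in\cS\}$. Each of these supports is a singleton in $I$ or a subset of $J$ of size at most $k-1$. A cover of $Q$ as in Fact \ref{fact:CHe} therefore needs at least $|I|+ks/(k-1)>|I|+s$ sets. So $T$ has IP$_{|I|+s}$, and hence FOP$_{|I|+s}$.

Now let $E$ be a large support. Take types $p_C$ as in Lemma \ref{lem:indisc}, and let $p^-_C$ be the restriction of $p_C$ to the components $a_S$ with $S\neq E$.

\textbf{Case 1}: For all $C$, the type $p^-_C$ depends only on the ordered sets $X_q$, and not on $\prec$.

Replace the indices in $E$ by one new index $*$, so that $I$ becomes $I\sqcup\{*\}$ and $J$ becomes $J\setminus E$. Suppose we are given nonempty finite sets for the new indices and a function $g(u,\bar x)$, where $u\in X_*$. Let $X_q$ be a point for $q\in E$, and fix orderings of the sets $X_q$ for $q\in Q\setminus E$. For each $u\in X_*$, choose a configuration $C_u$ on these sets in which $y\prec\bar x$ exactly when $y<g(u,\bar x)$.

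The types $p^-_{C_u}$ coincide, so a single array $(a_S)_{S\neq E}$ realizes all of them. For each $u$, extend it to a realization of $p_{C_u}$. This adds a single tuple, the $E$-entry, which we call $a_{\{*\}}(u)$. Each remaining $a_S$ is a function of the coordinates in $S\setminus E$. Thus $\theta$ codes thresholds on the admissible family consisting of $\{*\}$ and the sets $S\setminus E$ for $S\neq E$. We have lowered $s$ without changing $|I|+s$, so the induction hypothesis applies.

\textbf{Case 2}: Two configurations on the same ordered sets have different types $p^-$.

One can pass from one ordering to the other by transposing adjacent elements, never both in $X_0$. So there are configurations $C,C'$ on the same sets that differ by one such transposition and have $p^-_C\neq p^-_{C'}$. Call the transposed elements $e$ and $\bar b$, where $\bar b\in\prod_{q\in Q}X_q$. After possibly exchanging $C$ and $C'$, we have $e\prec\bar b$ in $C$. Choose a formula $\xi\in p^-_C$ with $\neg\xi\in p^-_{C'}$. If $e\in X_0$, put $r=0$ and $w=e$. Otherwise, choose $r\in Q$ with $e_r\neq b_r$, and put $w=e_r$.

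Suppose we are given nonempty finite sets $Y_q$, with $Y_0\subseteq\Q$, and a function $g:\prod_{q\in Q}Y_q\to\Q\setminus Y_0$. We build a configuration $\hat C$. Replace each point $b_q\in X_q$ by an interval that is a copy of $Y_q$, and replace $w\in X_r$ by an interval that is a copy of $Y_0$. Collapsing these intervals gives a map $\kappa$ from the set to be ordered in $\hat C$ onto $X_0\sqcup\prod_{q\in Q}X_q$.

Order the elements of $\hat C$ first by their $\kappa$-images, treating the adjacent elements $e$ and $\bar b$ as one. Inside $\kappa^{-1}(e)\cup\kappa^{-1}(\bar b)$, order them by a rational label. The label of $\bar x\in\kappa^{-1}(\bar b)=\prod_{q\in Q}Y_q$ is $g(\bar x)$. The label of an element of $\kappa^{-1}(e)$ is its $r$th coordinate, which lies in $Y_0$. Break all remaining ties arbitrarily.

For $\bar x\in\prod_{q\in Q}Y_q$ and $y\in Y_0$, let $\iota_{\bar x,y}$ send $b_q$ to $x_q$, send $w$ to $y$, and fix all other points. It is an embedding of $C$ into $\hat C$ if $y<g(\bar x)$, and an embedding of $C'$ otherwise. So, for $\hat a\models p_{\hat C}$, the formula $\xi$ holds of the entries $\hat a_S(\iota_{\bar x,y}(\bar d))$ exactly when $y<g(\bar x)$. Here $S\neq E$ and $\bar d\in\prod_{q\in S}X_q$.

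As a function of $(\bar x,y)$, such an entry has support
\[
S'=\{q\in S\cap Q:d_q=b_q\}\ \cup\ \{0:r\in S\text{ and }d_r=w\}.
\]
These supports do not depend on the $Y_q$ or on $g$. We have $|S'|\leq|S|$ and $S'\cap Q\subseteq S$, so they form an admissible family. If $S'$ is large, then $S'=S\neq E$. Thus $\xi$ codes thresholds on an admissible family with fewer large supports, and the induction hypothesis applies.
\end{proof}

We return to $T^+$. The next two lemmas say that its formulas arise from those of the field by composition with $c$-ary functions, and that every $c$-ary function can occur. Statements of this kind are the subject of Walsberg's work on $k$-trace definability \cite{Walsberg}, which also treats these Lie algebras. We give direct proofs. Let $\cN$ be $\K$ if $\K$ is infinite. If $\K$ is finite, let $\cN$ be the stable structure consisting of the vector space $(\K,\V)$ with the scalars named.

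\begin{lem}\label{lem:linearize}
Let $\varphi(y_0,\dots,y_d)$ be a formula of $T^+$. There is a formula $\theta$ of $\cN$ such that, on any finite sets of tuples $Y_0,\dots,Y_d$, some array $a$ in $\cN$ with supports of size at most $c$ satisfies $\varphi(\bar y)\iff\theta(a(\bar y))$.
\end{lem}

\begin{proof}
Write $\varphi=\varphi(x,z)$, where $x$ lists the vector variables and $z$ the scalar variables. Let $\mu_1,\dots,\mu_s$ be all the Lie monomials in $x$ of length at most $c$. Each involves at most $c$ of the blocks $y_t$. For a tuple of vectors $v$ and $i\leq c+1$, put
\[
\Lambda_i(v)=\Bigl\{\lambda\in\K^s:\sum_j\lambda_j\mu_j(v)\in P_i\Bigr\}.
\]
Suppose $\sigma\in\Aut(\K)$ carries each $\Lambda_i(v)$ onto $\Lambda_i(v')$. Then $\sum\lambda_j\mu_j(v)\mapsto\sum\sigma(\lambda_j)\mu_j(v')$ is a well-defined semilinear bijection preserving levels. It preserves brackets, since $[\mu_j,\mu_l]$ is either on our list or identically zero. By Lemma \ref{lem:types}, $v\alpha\equiv v'\sigma(\alpha)$ for every tuple of scalars $\alpha$.

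Suppose $\K$ is infinite. By the above and compactness, there is an $\LL^\dagger$-formula $\theta$ such that $\varphi(v,\alpha)\iff\theta(Z_1,\dots,Z_{c+1},\alpha)$ whenever the $Z_i$ are $s\times s$ matrices with kernels $\Lambda_i(v)$. Only finitely many tuples $v$ arise from $Y_0,\dots,Y_d$. Choose linear maps $\rho_i:\V/P_i\to\K^s$ that are injective on the span of the images of $\mu_1(v),\dots,\mu_s(v)$, for each of these $v$. This is possible because it imposes finitely many nonempty Zariski-open conditions on a linear map from a finite-dimensional space. Now take $Z_i$ to have columns $\rho_i(\mu_j(v))$. Each column depends on at most $c$ blocks, and each scalar variable lies in one block.

If $\K$ is finite, the truth of $\varphi(v,\alpha)$ depends only on $\alpha$ and the sets $\Lambda_i(v)$, for which there are finitely many possibilities. Choose linear maps $\rho_i:\V\to\V$ with kernel $P_i$. Then $\varphi$ is a Boolean combination of conditions on $\alpha$ and linear equations in the vectors $\rho_i(\mu_j(v))$.
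\end{proof}

\begin{lem}\label{lem:code}
Let $I_1,\dots,I_c$ be finite sets and let $G:I_1\times\dots\times I_c\to\K^r$ be any function. There are vectors $b^t_i$, for $i\in I_t$, and linearly independent vectors $e_1,\dots,e_r$ in $\V$ such that
\[
[b^c_{i_c},[\dots,[b^2_{i_2},b^1_{i_1}]\dots]]=\sum_lG_l(i_1,\dots,i_c)\,e_l.
\]
\end{lem}

\begin{proof}
Let $H$ be the abelian LLA with an adapted basis consisting of vectors $v_{i_1\dots i_t}$ of level $t$, for $1\leq t<c$, and vectors $e_1,\dots,e_r$ of level $c$. Put $v_{i_1\dots i_c}=\sum_lG_l(i_1,\dots,i_c)e_l$. For $j\geq 1$, let $\mathfrak n_j$ be the space of linear maps $H\to H$ carrying each $P_w$ into $P_{w+j}$. The semidirect product $H\rtimes\mathfrak n_1$ is an LLA with series $P_j(H)\oplus\mathfrak n_j$. Put $b^1_i=v_i$. For $t\geq 2$, let $b^t_i\in\mathfrak n_1$ send $v_{i_1\dots i_{t-1}}$ to $v_{i_1\dots i_{t-1}i}$ and kill the other basis vectors. Then embed $H\rtimes\mathfrak n_1$ in $\V$.
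\end{proof}

\begin{thm}\label{thm:arity}
For every $n\geq 1$, the theory $T^+$ is NFOP$_{cn}$ if and only if $T^\dagger$ is NFOP$_n$, and it is $cn$-dependent if and only if $T^\dagger$ is $n$-dependent. In particular, $T^+$ is NFOP$_c$ if and only if $T^\dagger$ is stable.
\end{thm}

\begin{proof}
Suppose a formula of $T^+$ has FOP$_{cn}$. By Lemma \ref{lem:linearize}, a formula of $\cN$ codes thresholds on supports of size at most $c$, with $|Q|=cn$. By Theorem \ref{thm:comp}, $\cN$ has FOP$_n$. So $\cN$ is unstable, which means $\cN=\K$, and $T^\dagger$ has FOP$_n$. For IP$_{cn}$, argue in the same way with Fact \ref{fact:CHe}, since $cn+1$ indices cannot be covered by $n$ sets of size at most $c$.

Conversely, suppose an $\LL^\dagger$-formula $\psi(z_1,\dots,z_n,y)$ has FOP$_n$ or IP$_n$. Let $\Gamma(x_1,\dots,x_c;e)$ be the definable partial function giving the coordinates of $[x_c,[\dots,[x_2,x_1]\dots]]$ with respect to a linearly independent tuple $e$. Consider the formula
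\[
\psi\bigl(\Gamma(x_1,\dots,x_c;e^1),\dots,\Gamma(x_{cn-c+1},\dots,x_{cn};e^n),y\bigr),
\]
with the tuples $e^t$ placed in the last block of variables, alongside $y$. Given a pattern on $X_1\times\dots\times X_{cn}\times X_0$, group the first $cn$ factors into $n$ products of $c$ factors. Code the resulting pattern with $\psi$. This gives $n$ functions of $c$ variables, each of which is a restriction of $\Gamma$ by Lemma \ref{lem:code}. So the displayed formula has FOP$_{cn}$ or IP$_{cn}$, respectively.
\end{proof}

\begin{quest}
Two natural refinements are not covered by these arguments.
\begin{enumerate}
\item Does Theorem \ref{thm:main}(1) extend to Mutchnik's properties NSOP$_r$ for real $r\geq 4$ \cite{Mutchnik3}?
\item Does Theorem \ref{thm:conant} hold for every $T^\dagger$ if Conant-dividing is defined using finite parameter tuples only?
\end{enumerate}
\end{quest}

\end{document}
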